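\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\RR{\mathbb{R}}
\newcommand\Abf{\mathbf{A}}
\newcommand\Bbf{\mathbf{B}}
\newcommand\Cbf{\mathbf{C}}
\newcommand\Dcal{\mathcal{D}}
\newcommand\Ical{\mathcal{I}}
\newcommand\Jcal{\mathcal{J}}
\newcommand\Kcal{\mathcal{K}}
\newcommand\bb{\mathfrak{b}}
\newcommand\Hb{\overline{H}}
\newcommand\Hc{H_{\mathrm{cond}}}
\newcommand\rest{\upharpoonright}
\newcommand\limn[1]{\operatorname{lim}^{#1}}
\DeclareMathOperator{\Rlim}{Rlim}
\DeclareMathOperator{\Fan}{Fan}
\DeclareMathOperator{\sd}{sd}

\title[Strong homology and weakly compact cardinals]{Strong homology, condensed cohomology, and weakly compact cardinals}
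\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that strong homology is additive on the Borel subsets of Euclidean spaces if and only if sheaf cohomology and condensed cohomology agree on Polish spaces, and that these statements are equiconsistent with a weakly compact cardinal. Both are equivalent to the vanishing of the higher derived limits of a single inverse system $\Cbf$. Both fail in the Cohen models in which the higher derived limits of the Marde\v{s}i\'c--Prasolov system $\Abf$ all vanish. We also prove in ZFC that strong homology is not additive on the analytic subsets of $\RR^3$.
\end{abstract}

\maketitle

\section{Introduction}

Some comparison problems in algebraic topology reduce to derived limits over uncountable directed sets, and so depend on set theory. This paper treats two of them.
\begin{itemize}
\item Strong homology $\Hb_*$ is \emph{additive} on a class of spaces if $\bigoplus_i\Hb_p(X_i)\to\Hb_p(X)$ is an isomorphism whenever $X=\coprod_iX_i$ is in the class. It has \emph{compact supports} on the class if $\Hb_p(X)$ is always the direct limit of the groups $\Hb_p(K)$ for $K\subseteq X$ compact. Marde\v{s}i\'c and Prasolov \cite{MP} showed that CH refutes both properties for closed subsets of Euclidean space. Their obstruction is $\limn1\Abf$, where $\Abf$ is the system whose term at $x\in\omega^\omega$ is $\bigoplus_i\ZZ^{x(i)}$.
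\item Sheaf cohomology maps naturally to the condensed cohomology $\Hc^*$ of Clausen and Scholze. With discrete coefficients, this map is an isomorphism for compact Hausdorff spaces \cite[Theorem 3.2]{Scholze} and for locally compact ones \cite{Haine}. For a general metrizable space, $\Hc^*$ is a derived limit over the compact subsets.
\end{itemize}
Work on additivity has concentrated on locally compact spaces and on $\Abf$. A weakly compact cardinal was used in \cite{SVHDL} to make $\limn n\Abf$ vanish for all $n>0$, and in \cite{BBM} to obtain additivity on locally compact separable metric spaces. The large cardinal was later removed from both results \cite{BHLH,ADLCM}, and Bannister \cite{AYN} showed that $\Abf$ is the only obstruction on that class. Nonvanishing results for $\Abf$ appear in \cite{VV,CLH,BM}. The ZFC counterexamples to additivity in \cite{Pra,BLHcond} are not metrizable; for Lisica's examples concerning compact supports, see \cite[\S1]{BBM}. Behind this work lies the following question, which we paraphrase from Bergfalk \cite[\S6]{B17}.

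\begin{question}\label{main_q}
On which classes of spaces can strong homology be additive? On such a class, are the derived limits of $\Abf$ and of its wider variants the only obstructions?
\end{question}

We take up Question \ref{main_q} for subsets of Euclidean spaces, classified by descriptive complexity. A different system turns out to be decisive. For an abelian group $G$, let $\Cbf[G]$ be the system whose term at $x\in\omega^\omega$ is the group of locally constant functions from $\{y\in\omega^\omega\mid y\le x\}$ to $G$, with restrictions as bonding maps. Put $\Cbf=\Cbf[\ZZ]$. After some preparation in section \ref{prelim_sec}, sections \ref{descent_sec} and \ref{supports_sec} prove the following in ZFC.

\begin{thm}\label{equiv_thm}
For each abelian group $G$, the following are equivalent:
\begin{enumerate}
\item $\limn n\Cbf[G]=0$ for all $n>0$;
\item $H^*(Y;G)\to\Hc^*(Y;G)$ is an isomorphism for every analytic metrizable space $Y$;
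\item $\Hb_*(-;G)$ has compact supports, and is additive, on the coanalytic subsets of Euclidean spaces;
\item $\Hb_*(-;G)$ is additive on the $\sigma$-compact subsets of Euclidean spaces.
\end{enumerate}
\end{thm}

Item (1) is the case $Y=\omega^\omega$ of (2). Thus we may equivalently write ``Polish'' in (2), and ``Borel'' in (3) or (4). In sections \ref{coherent_sec} and \ref{hechler_sec} we find the exact consistency strength of these statements. Here the weakly compact cardinal cannot be removed.

\begin{thm}\label{strength_thm}
The statements of Theorem \ref{equiv_thm}, either for $G=\ZZ$ or for all $G$, are equiconsistent with a weakly compact cardinal. More precisely:
\begin{enumerate}
\item[(a)] If $\bb=\aleph_1$ or $\bb$ is not weakly compact in $L$, then $\limn1\Cbf\ne0$ or $\limn2\Cbf\neq0$, and integral strong homology is not additive on the $\sigma$-compact subsets of $\RR^3$.
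\item[(b)] A finite support iteration of Hechler forcing of weakly compact length forces the statements of Theorem \ref{equiv_thm} for all $G$.
\end{enumerate}
\end{thm}

Adding at least $\beth_\omega$ Cohen reals forces $\bb=\aleph_1$ and makes the higher limits of $\Abf$ vanish with all coefficients \cite{BHLH,ADLCM}. So $\Abf$ is not the only obstruction on Borel sets. The proof of (a) also shows that the classes in Theorem \ref{equiv_thm}(2) and (3) cannot be replaced by their duals.

\begin{thm}[ZFC]\label{zfc_thm}
There are a zero-dimensional coanalytic set $Y\subseteq[0,1]$ and an $s\in\{1,2\}$ such that, with integer coefficients:
\begin{enumerate}
\item $\Hc^s(Y)\neq0$, while $H^s(Y)=0$;
\item $\bigoplus_\omega\Hb_{2-s}(X)\to\Hb_{2-s}(\omega\times X)$ is not surjective for $X=\RR^3\setminus Y$;
\item $\Hb_{-s}(\RR\setminus Y)\neq0$.
\end{enumerate}
In particular, strong homology is not additive on the analytic subsets of $\RR^3$.
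\end{thm}

Finally, Casarosa and Lambie-Hanson \cite{CLH} showed that the vanishing of the higher limits of $\Abf$ with all coefficients implies $\mathfrak d>\aleph_\omega$. In section \ref{bounding_sec} we obtain a stronger conclusion for $\Cbf$.

\begin{thm}\label{b_thm}
If the statements of Theorem \ref{equiv_thm} hold for all $G$, then $\bb>\aleph_\omega$.
\end{thm}

\section{Derived limits over compact sets}\label{prelim_sec}

All index sets are directed. For an inverse system $\Bbf$, let $\Rlim\Bbf$ be the usual complex whose $s$-cochains assign to each $\lambda_0\le\dots\le\lambda_s$ an element of $B_{\lambda_0}$. Its cohomology groups are the $\limn s\Bbf$. For a system of complexes, $\Rlim$ is the product total complex.

We use the following standard facts freely (see \cite{SSH} and \cite[Ch.~XI]{BK}). The functor $\Rlim$ is exact, commutes with products, and preserves levelwise quasi-isomorphisms. Up to quasi-isomorphism, it is unchanged by reindexing along a monotone cofinal map. Each $\limn s$ is a functor on pro-groups, and a system which is constant on a cofinal set has no higher limits.

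If $\Bbf_i$ is indexed by $\Lambda_i$ for $i<\omega$, then $\bigoplus_i\Bbf_i$ is the system of direct sums indexed by $\prod_i\Lambda_i$. The natural map
\[\textstyle\bigoplus_i\limn s\Bbf_i\longrightarrow\limn s\bigoplus_i\Bbf_i\]
is injective. Its image consists of the classes which project to $0$ in $\limn s\bigoplus_{i\ge m}\Bbf_i$ for some $m$. We call the family \emph{additive in degree $s$} if this map is onto.

Write $\Kcal(Y)$ for the set of compact subsets of $Y$, and $C(Y,G)$ for the group of locally constant functions $Y\to G$. Let
\[\Cbf(Y;G)=\langle C(K,G)\mid K\in\Kcal(Y)\rangle,\]
so that $\Cbf[G]\cong\Cbf(\omega^\omega;G)$ as pro-groups. Let $\Fan(Y)$ be $(\omega\times Y)\cup\{\infty\}$, where the basic neighborhoods of $\infty$ omit finitely many of the sets $\{i\}\times Y$.

Zero-dimensional spaces are always separable and metrizable. They have no sheaf cohomology in positive degrees, and their nonempty closed subsets are retracts \cite[7.3]{Kechris}. The zero-dimensional Polish spaces are, up to homeomorphism, the closed subsets of $\omega^\omega$ \cite[7.8]{Kechris}. This class is closed under $\Fan$.

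\begin{lem}\label{basic_lem}
Let $Y$ be zero-dimensional and $s>0$.
\begin{enumerate}
\item If $\limn s\Cbf(Y;G)=0$, then $\limn s\Cbf(F;G)=0$ for all closed $F\subseteq Y$.
\item If the family of $\omega$ copies of $\Cbf(Y;G)$ is additive in degree $s$, then $\limn s\Cbf(Y;G)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), a retraction onto $F$ makes $\Cbf(F;G)$ a retract of $\Cbf(Y;G)$.

For (2), fix $\xi\in\limn s\Cbf(Y;G)$ and $y\in Y$. Let $Y=B_0\supseteq B_1\supseteq\cdots$ be a clopen base at $y$, and put $A_i=B_i\setminus B_{i+1}$. The compact sets containing $y$ are the sets $\{y\}\cup\bigcup_iK_i$ with $K_i\in\Kcal(A_i)$. Hence
\[\textstyle\Cbf(Y;G)\cong G\oplus\bigoplus_i\Cbf(A_i;G).\]
Each $\Cbf(A_i;G)$ is a direct summand of $\Cbf(Y;G)$, so this family is additive in degree $s$. Therefore $\xi$ restricts to $0$ on some $B_m$.

As $y$ was arbitrary, $Y$ has a partition into clopen sets $U_j$ on which $\xi$ vanishes. Since $C(K,G)=\prod_jC(K\cap U_j,G)$, we get $\xi=0$.
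\end{proof}

\begin{lem}\label{exhaust_lem}
Assume $\limn n\Cbf[G]=0$ for all $n>0$. Let $Q$ be a zero-dimensional Polish space. Let $\langle Q_\lambda\mid\lambda\in\Lambda\rangle$ be an increasing family of $G_\delta$ subsets of $Q$ such that each compact subset of $Q$ lies in some $Q_\lambda$. Then $C(Q,G)\to\Rlim_\lambda C(Q_\lambda,G)$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
A function on a metrizable space is continuous if it is continuous on compact sets. So by Lemma \ref{basic_lem}(1), $C(Z,G)\to\Rlim\Cbf(Z;G)$ is a quasi-isomorphism for every zero-dimensional Polish $Z$. With $K$ ranging over $\Kcal(Q)$, consider the commutative square
\[\begin{array}{ccc}
C(Q,G)&\longrightarrow&\Rlim_\lambda C(Q_\lambda,G)\\
\downarrow&&\downarrow\\
\Rlim_KC(K,G)&\longrightarrow&\Rlim_K\Rlim_\lambda C(K\cap Q_\lambda,G).
\end{array}\]
The left map is a quasi-isomorphism. So is the bottom map, because $K\cap Q_\lambda=K$ for large $\lambda$. The two limits commute, so it suffices to show that $C(Q_\lambda,G)\to\Rlim_KC(K\cap Q_\lambda,G)$ is a quasi-isomorphism for each $\lambda$.

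If $Q_\lambda$ is closed, this is the first observation with $Z=Q_\lambda$. That proves the lemma for families of closed sets. In general, apply the closed case to the Polish space $Q_\lambda$ and its closed subsets $K\cap Q_\lambda$.
\end{proof}

We next recall the two theories. For a bounded below complex of sheaves $\mathcal F$ on $A$, let $R\Gamma(A;\mathcal F)$ be the total complex of sections of its Godement resolution. This is natural in the pair $(A,\mathcal F)$. The map $\Gamma(A,\mathcal F)\to R\Gamma(A;\mathcal F)$ is a quasi-isomorphism when the terms of $\mathcal F$ are acyclic.

The condensed set of a metrizable space $Y$ is the directed union of those of its compact subsets. The comparison theorem for compact spaces therefore gives
\[\Hc^n(Y;G)=H^n\bigl(\Rlim_{K\in\Kcal(Y)}R\Gamma(K;G)\bigr),\]
and the map from $H^n(Y;G)$ is induced by restriction. The reader may take this formula as a definition. If $Y$ is zero-dimensional, then $\Hc^n(Y;G)=\limn n\Cbf(Y;G)$.

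If $X$ is a subset of a metrizable manifold $M$, its open neighborhoods form an ANR-resolution of $X$. Writing $S_\bullet$ for singular chains with coefficients in $G$, we have
\[\Hb_p(X;G)=H_p\bigl(\Rlim_{U\supseteq X}S_\bullet(U)\bigr),\]
naturally with respect to inclusions of subsets of $M$; see \cite[\S\S6--7, 17--19]{SSH}.

\begin{lem}\label{complement_lem}
Let $Y\subseteq[0,1]\subseteq\RR^N$ be zero-dimensional, $X=\RR^N\setminus Y$, $s>0$ and $p=N-1-s$. If $\limn s\Cbf(Y;G)\neq0$, then $\Hb_p(X;G)\ne0$ and $\bigoplus_\omega\Hb_p(X;G)\to\Hb_p(\omega\times X;G)$ is not surjective.
\end{lem}

\begin{proof}
The open neighborhoods of $X$ are the sets $\RR^N\setminus K$ for $K\in\Kcal(Y)$. Those of $\omega\times X$ in $\omega\times\RR^N$ are the sums of sequences of such sets.

A base point of $X$ splits the system $S_\bullet(\RR^N\setminus K)$ into a constant summand and a summand computing reduced homology. By Alexander duality, the reduced homology is concentrated in degree $N-1$, where it is naturally $C(K,G)$. Truncation thus joins the second summand to $\Cbf(Y;G)$, placed in degree $N-1$, by levelwise quasi-isomorphisms. These pass to direct sums.

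Hence $\limn s\Cbf(Y;G)$ is a summand of $\Hb_p(X;G)$, and the map $\bigoplus_\omega\limn s\Cbf(Y;G)\to\limn s\bigoplus_\omega\Cbf(Y;G)$ is a summand of the map in the statement. It is not onto, by Lemma \ref{basic_lem}(2).
\end{proof}

Note that $\omega\times\RR^N$ is homeomorphic to an open subset of $\RR^N$. So if $X\subseteq\RR^N$ is $\sigma$-compact or analytic, then $\omega\times X$ is homeomorphic to a subset of $\RR^N$ of the same kind.

\section{Descent for analytic spaces}\label{descent_sec}

This section proves the implication from (1) to (2) in Theorem \ref{equiv_thm}.

\begin{thm}\label{compare_thm}
If $\limn n\Cbf[G]=0$ for all $n>0$, then $H^*(Y;G)\to\Hc^*(Y;G)$ is an isomorphism for every analytic metrizable $Y$.
\end{thm}

We will resolve $Y$ by zero-dimensional Polish spaces. The construction is related to the theorem of Michael and Stone \cite{MS} that analytic metrizable spaces are quotients of $\omega^\omega$.

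Suppose $P$ is zero-dimensional and $\pi\colon P\to Y$ is a continuous surjection. For $A\subseteq Y$ and $n\geq 0$, put
\[P_A^{[n]}=\{(p_0,\dots,p_n)\in P^{n+1}\mid\pi(p_0)=\dots=\pi(p_n)\in A\}.\]
The groups $D^n(P,A)=C(P^{[n]}_A,G)$ form a complex under the alternating sum of the face maps. Letting $V$ range over the open subsets of $A$, the complexes $D^\bullet(P,V)$ form a complex of sheaves $\Dcal_A(P)$ on $A$, with an augmentation $G\to\Dcal_A(P)$.

The $n$th term of $\Dcal_A(P)$ is the direct image of the constant sheaf on $P_A^{[n]}$. It is acyclic by the Leray spectral sequence, since all open subsets of $P^{[n]}_A$ are zero-dimensional. We therefore have maps, natural in $A$,
\begin{equation}\label{zigzag}
R\Gamma(A;G)\xrightarrow{\ \varepsilon\ }R\Gamma(A;\Dcal_A(P))\xleftarrow{\ \simeq\ }D^\bullet(P,A).
\end{equation}

\begin{lem}[ZFC]\label{descent_lem}
Let $Y$ be a nonempty analytic metrizable space. There are a zero-dimensional Polish space $P$ and a continuous surjection $\pi\colon P\to Y$ such that $\varepsilon$ is a quasi-isomorphism for every $A\subseteq Y$.
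\end{lem}

\begin{proof}
Fix a metric $\rho$ on $Y$ and a continuous surjection $\pi$ from $P_0=\omega^\omega$ to $Y$. Given a zero-dimensional Polish space $P_k$ and $\pi\colon P_k\to Y$, let
\[F_k=(P_0\times\{\infty\})\cup\{(q,i,p)\mid\rho(\pi(q),\pi(p))<2^{-i}\}\subseteq P_0\times\Fan(P_k).\]
This is the union of a closed set and an open set, so it is zero-dimensional and Polish. Setting $\pi(q,\infty)=\pi(q)$ and $\pi(q,i,p)=\pi(p)$ defines a continuous map $F_k\to Y$. Let $P_{k+1}=P_k\sqcup F_k$. Let $P=\bigcup_kP_k$, with each $P_k$ clopen.

Fix $A\subseteq Y$. Let $\mathcal E_k$ be the augmented complex $G\to\Dcal_A(P_k)$, with $G$ in degree $-1$.

\begin{claim}
Restriction $\mathcal E_{k+1}\to\mathcal E_k$ is zero on cohomology sheaves.
\end{claim}

\begin{proof}
There is no cohomology in degree $-1$, as $\pi$ is onto. Let $n\ge0$, let $V$ be a neighborhood of $y$ in $A$, and let $\xi\in D^n(P_{k+1},V)$ be a cocycle. Choose $q\in P_0$ with $\pi(q)=y$. Let $V_i$ be the open ball in $A$ of radius $2^{-i}$ about $y$, and define
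\[f_i\colon P_k\cap\pi^{-1}(V_i)\to P_{k+1},\qquad f_i(p)=(q,i,p).\]
These maps commute with $\pi$, and their images converge to $(q,\infty)$. Now $\xi$ is constant near the tuple all of whose entries are $(q,\infty)$. So for large $i$ we have $V_i\subseteq V$, and $f_i^*\xi\in D^n(P_k,V_i)$ is constant. The constant functions form an acyclic subcomplex of the augmented complex, so $f_i^*\xi$ is a coboundary.

If $n=0$, the cocycle identity says that $f_i^*\xi$ is the restriction of $\xi$. If $n>0$, the two differ by the coboundary of
\[(p_0,\dots,p_{n-1})\mapsto\sum_{j<n}(-1)^j\xi(p_0,\dots,p_j,f_i(p_j),\dots,f_i(p_{n-1})).\]
In both cases $\xi$ restricts to a coboundary in $\mathcal E_k(V_i)$.
\end{proof}

The spectral sequence $H^a(A;\mathcal H^b(\mathcal E_k))\Rightarrow H^{a+b}R\Gamma(A;\mathcal E_k)$ gives $H^sR\Gamma(A;\mathcal E_k)$ a natural filtration with at most $s+2$ nonzero quotients. By the claim, each restriction map is zero on these quotients. So any $s+2$ consecutive restriction maps compose to zero in degree $s$.

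By the long exact sequence of the augmentation, the map from the constant tower $H^s(A;G)$ to the tower $\langle H^sD^\bullet(P_k,A)\mid k<\omega\rangle$ has pro-zero kernel and cokernel. The latter tower thus has limit $H^s(A;G)$ and no $\limn1$. Finally, $D^\bullet(P,A)$ is the limit of the complexes $D^\bullet(P_k,A)$ along surjections. The Milnor sequence shows that $H^s(A;G)\to H^sD^\bullet(P,A)$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compare_thm}]
We may assume $Y\neq\emptyset$. Take $P$ from Lemma \ref{descent_lem}. By \eqref{zigzag}, applied to $Y$ and to its compact subsets, it suffices to show that
\[D^\bullet(P,Y)\longrightarrow\Rlim_{K\in\Kcal(Y)}D^\bullet(P,K)\]
is a quasi-isomorphism. The target is the total complex of a first quadrant double complex, so we may treat each $D^n$ separately.

The space $P_Y^{[n]}$ is closed in $P^{n+1}$, so it is zero-dimensional and Polish. The sets $P_K^{[n]}$ are closed in it. Each compact subset of $P^{[n]}_Y$ lies in one of them, since its image in $Y$ is compact. Lemma \ref{exhaust_lem} completes the proof.
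\end{proof}

\section{Compact supports}\label{supports_sec}

We pass from cohomology to strong homology by taking complements, as in Sitnikov duality. Melikhov \cite{Melikhov} has related comparison results in which the derived limits are modified to take account of the topology of the index set. We need the classical Alexander duality at the level of complexes.

Recall from \cite[II.3.3]{Godement} that on a metrizable space, the sections of a sheaf over any subset are the direct limit of its sections over the open neighborhoods. In particular, flabby sheaves restrict to flabby sheaves on all subspaces.

\begin{lem}\label{duality_lem}
Let $M=S^N$ with $N\geq1$. There are an injective resolution $\Ical^\bullet$ of the constant sheaf $G$ on $M$ and quasi-isomorphisms
\[\theta_K\colon S_{N-\bullet}(M,M\setminus K)\to\Gamma(K,\Ical^\bullet)\]
which are natural in the compact set $K\subseteq M$.
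\end{lem}

\begin{proof}
Let $\Delta^j$ be the sheaf associated to $V\mapsto S_{N-j}(M,M\setminus V)$. Singular simplices have compact images, so $S_{N-j}(M,M\setminus K)$ is the direct limit of these groups over open $V\supseteq K$. This gives a natural map to $\Gamma(K,\Delta^j)$, which is an isomorphism when $K$ is a point.

The only nonzero cohomology sheaf of $\Delta^\bullet$ is in degree $0$, and an orientation identifies it with $G$. Truncating below degree $0$ and resolving, we obtain a quasi-isomorphism from $\Delta^\bullet$ to an injective resolution $\Ical^\bullet$ of $G$. Let $\theta_K$ be the composite map.

The map $\theta_K$ is a quasi-isomorphism when $K$ is a point. The same holds when $K$ is a simplex of an iterated barycentric subdivision of the standard triangulation of $M$, because restriction to a point is then a quasi-isomorphism on both sides. Mayer--Vietoris extends this to subcomplexes. Every compact set is a decreasing intersection of such subcomplexes, and both sides take decreasing intersections to direct limits.
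\end{proof}

\begin{proof}[Proof of Theorem \ref{equiv_thm}]
Theorem \ref{compare_thm} shows that (1) implies (2), and clearly (3) implies (4). To see that (4) implies (1), let $Y\cong\omega^\omega$ be the set of irrationals in $[0,1]$. Then $\RR^N\setminus Y$ is $\sigma$-compact, and Lemma \ref{complement_lem} applies with $N=s+2$.

Now assume (2). For $X\subseteq M=S^N$, put
\[E(X)=\Rlim_{K\in\Kcal(M\setminus X)}S_\bullet(M,M\setminus K).\]
The open neighborhoods of $X$ are the complements of these $K$. So there is a long exact sequence, natural in $X$,
\[\cdots\to\Hb_p(X;G)\to H_p(M;G)\to H_pE(X)\to\Hb_{p-1}(X;G)\to\cdots.\]
If $X$ is coanalytic, and in particular if it is compact, then Lemma \ref{duality_lem} and (2) give natural isomorphisms
\[H_pE(X)\cong\Hc^{N-p}(M\setminus X;G)\cong H^{N-p}\Gamma(M\setminus X,\Ical^\bullet).\]
As $X'$ ranges over the compact subsets of $X$, the sets $M\setminus X'$ range over the open neighborhoods of $M\setminus X$. Hence $H_pE(X)$ is the direct limit of the groups $H_pE(X')$. By the five lemma, $\Hb_p(X;G)$ is the direct limit of the groups $\Hb_p(X';G)$.

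This proves compact supports. Additivity follows, because strong homology is finitely additive and a compact subset of a sum meets finitely many summands.
\end{proof}

\section{Trivializing coherent sequences}\label{coherent_sec}

In this section all coefficients are integers, and $=^*$ denotes equality off a finite set.

\begin{defn}
A \emph{coherent sequence on $\kappa$} is a sequence of functions $\varphi_\alpha\colon\alpha\to\ZZ$, for $\alpha<\kappa$, such that $\varphi_\beta\rest\alpha=^*\varphi_\alpha$ whenever $\alpha<\beta$. It is \emph{trivial on $S\subseteq\kappa$} if some $\psi\colon S\to\ZZ$ satisfies $\psi\rest(S\cap\alpha)=^*\varphi_\alpha\rest (S\cap\alpha)$ for all $\alpha$. It is \emph{nontrivial} if it is not trivial on $\kappa$.
\end{defn}

\begin{fact}\label{square_fact}
There is a nontrivial coherent sequence on $\omega_1$, and on every regular $\kappa>\omega_1$ which is not weakly compact in $L$.
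\end{fact}

On $\omega_1$, the classical coherent sequence of injections $\alpha\to\omega$ is an example \cite[II.5]{Kunen}. In the second case $\square(\kappa)$ holds, by work of Jensen and Todorcevic \cite{To87}. Walks along a $\square(\kappa)$-sequence then yield a nontrivial coherent sequence; see \cite{Konig} or \cite{BLHord}.

Give $2^{\le\omega}$ its usual compact topology, in which the finite sequences are isolated. For $W\subseteq2^\omega$, define the zero-dimensional space
\[Y_W=\Fan(2^{<\omega}\cup W).\]
Theorems \ref{strength_thm}(a) and \ref{zfc_thm} both come from the next result.

\begin{thm}\label{transfer_thm}
Let $\kappa$ be a regular uncountable cardinal which carries a nontrivial coherent sequence. Suppose that $W\subseteq2^\omega$ contains distinct points $z_\xi$, for $\xi<\kappa$, and that each compact subset of $W$ contains fewer than $\kappa$ of them. Then $\limn1\Abf\neq0$ or $\limn2\Cbf(Y_W)\neq0$. In either case, $\limn s\Cbf(Y_W)\ne0$ for some $s\in\{1,2\}$.
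\end{thm}

Coherence on $\omega_1$ also drives the nonmetrizable counterexample of \cite{BLHcond}. Here an almost disjoint family moves the coherent sequence onto a countable set, at the cost of one degree.

\begin{proof}
Since $W$ is not compact, it has an infinite closed discrete subset. So $Y_W$ contains a closed copy of $\Fan(\omega)$. As $\Cbf(\Fan(\omega))\cong\ZZ\oplus\Abf$, the last assertion follows from the first by Lemma \ref{basic_lem}(1).

Assume then that $\limn1\Abf=0$ and $\limn2\Cbf(Y_W)=0$. We show that every coherent sequence $\langle\varphi_\alpha\mid\alpha<\kappa\rangle$ is trivial.

Let $E=\omega\times2^{<\omega}$, a set of isolated points of $Y_W$. We call the sets $\{i\}\times2^{<\omega}$ \emph{columns}. Let $\Jcal$ be the ideal of subsets of $E$ with compact closure in $Y_W$. A set is in $\Jcal$ if and only if its intersection with each column is. Let $\Abf_\Jcal$ be the system whose term at $J\in\Jcal$ is the group of finitely supported functions $J\to\ZZ$, with restrictions as bonding maps.

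Fix a retraction $r\colon Y_W\to Y_W\setminus E$. The compact sets $K$ with $r[K]\subseteq K$ are cofinal. For such $K$, the map $f\mapsto f-f\circ r$ naturally retracts $C(K,\ZZ)$ onto the finitely supported functions on $K\cap E$. Thus $\Abf_\Jcal$ is a retract of $\Cbf(Y_W)$, and $\limn2\Abf_\Jcal=0$.

\begin{claim}\label{tail_claim}
For every $g\colon\kappa\to\omega$ there is an $l$ such that the sequence is trivial on $\{\xi\mid g(\xi)\ge l\}$.
\end{claim}

\begin{proof}
Put $b_\xi=\{g(\xi)\}\times\{z_\xi\rest n\mid n<\omega\}$. These are pairwise almost disjoint members of $\Jcal$. If $J\in\Jcal$ and $J\cap b_\xi$ is infinite, then $(g(\xi),z_\xi)\in\overline J$. Each of the countably many sets $\overline J\cap(\{i\}\times W)$ is compact. Hence
\[\alpha(J)=\sup\{\xi+1\mid J\cap b_\xi\text{ is infinite}\}\]
is less than $\kappa$. The function $\alpha$ is monotone, and $\alpha(b_\xi)=\xi+1$. Write $\varphi_J$ for $\varphi_{\alpha(J)}$, and $\chi_S$ for the characteristic function of $S$.

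For $J\subseteq J'$ in $\Jcal$, define $\Phi_{J,J'}\colon J\to\ZZ$ by
\[\Phi_{J,J'}=\sum_{\xi<\alpha(J)}\bigl(\varphi_{J'}(\xi)-\varphi_J(\xi)\bigr)\chi_{b_\xi\cap J}.\]
The sum is finite by coherence. For $J\subseteq J'\subseteq J''$,
\[\Phi_{J',J''}\rest J-\Phi_{J,J''}+\Phi_{J,J'}=\sum_{\alpha(J)\le\xi<\alpha(J')}\bigl(\varphi_{J''}(\xi)-\varphi_{J'}(\xi)\bigr)\chi_{b_\xi\cap J}.\]
This function has finite support, so $d\Phi$ is a $2$-cocycle of $\Abf_\Jcal$. Choose a $1$-cochain $\Theta$ of $\Abf_\Jcal$ with $d\Theta=d\Phi$. For $e\in J$ put $\Psi_J(e)=(\Phi-\Theta)_{\{e\},J}(e)$. The cocycle identity for $\Phi-\Theta$ at $\{e\}\subseteq J\subseteq J'$ gives
\begin{equation}\label{psi_eq}
\Psi_{J'}\rest J-\Psi_J=^*\Phi_{J,J'}.
\end{equation}

Call $J\subseteq E$ \emph{thin} if it meets each column in a finite set. A thin set $J$ lies in $\Jcal$ and has $\alpha(J)=0$. So $\Psi_{J'}\rest J=^*\Psi_J$ for all $J'\supseteq J$ in $\Jcal$. The assumption $\limn1\Abf=0$ says that such a coherent family on the thin sets is trivial \cite{MP}: some $\Psi\colon E\to\ZZ$ satisfies $\Psi\rest J=^*\Psi_J$ for all thin $J$.

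Subtracting $\Psi\rest J$ from every $\Psi_J$ preserves \eqref{psi_eq}. We may thus assume that $\Psi_J=^*0$ for thin $J$. Then for every $J\in\Jcal$, the support of $\Psi_J$ has no infinite thin subset. That is, it meets only finitely many columns.

Define $\psi\colon\kappa\to\ZZ$ as follows. If $\Psi_{b_\xi}=^*c$ for a constant $c$, let $\psi(\xi)=\varphi_{\xi+1}(\xi)-c$. Otherwise let $\psi(\xi)=0$. If $b_\xi\subseteq J$, then almost disjointness shows that $\Phi_{b_\xi,J}$ is almost equal to the constant $\varphi_J(\xi)-\varphi_{\xi+1}(\xi)$. So \eqref{psi_eq} gives
\begin{equation}\label{read_eq}
\psi(\xi)=\varphi_J(\xi)\quad\text{if $b_\xi\subseteq J$ and $\Psi_J$ vanishes on column $g(\xi)$.}
\end{equation}

For each $\beta<\kappa$, the function $g$ is bounded on $\{\xi<\beta\mid\psi(\xi)\neq\varphi_\beta(\xi)\}$. If not, choose $\xi_n$ in this set with $g(\xi_n)$ strictly increasing. Then $J=\bigcup_nb_{\xi_n}$ is in $\Jcal$. For large $n$, \eqref{read_eq} and coherence give $\psi(\xi_n)=\varphi_J(\xi_n)=\varphi_\beta(\xi_n)$, a contradiction.

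A single strict bound $l$ works for unboundedly many $\beta$. Then $\psi$ witnesses triviality on $\{\xi\mid g(\xi)\geq l\}$.
\end{proof}

The sets on which the sequence is trivial form an ideal containing the finite sets. Suppose it is proper, and let $U$ be an ultrafilter on $\kappa$ disjoint from it. Let $z\in2^\omega$ be the $U$-limit of the points $z_\xi$. Let $g(\xi)$ be the length of the longest common initial segment of $z_\xi$ and $z$, with $g(\xi)=0$ if $z_\xi=z$. Since $U$ is nonprincipal, it contains $\{\xi\mid g(\xi)\ge l\}$ for every $l$. This contradicts Claim \ref{tail_claim}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zfc_thm}]
Let $W\subseteq2^\omega$ be the coanalytic set of codes for wellorderings of $\omega$. For $\xi<\omega_1$, let $z_\xi$ code a wellordering of type $\omega+\xi$. By the boundedness theorem \cite[\S31]{Kechris}, each compact subset of $W$ contains only countably many $z_\xi$.

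Embed the zero-dimensional compact space $\Fan(2^{\le\omega})$ in $[0,1]$. The image $Y$ of $Y_W$ is coanalytic. Fact \ref{square_fact} and Theorem \ref{transfer_thm} give (1). Lemma \ref{complement_lem}, with $N=3$ and $N=1$, gives (2) and (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{strength_thm}(a)]
Let $W$ be the set of elements of $2^\omega$ with infinitely many ones. Then $W\cong\omega^\omega$ and $Y_W$ is Polish. Let $\langle z_\xi\mid\xi<\bb\rangle$ correspond to an unbounded $<^*$-increasing sequence. Compact subsets of $\omega^\omega$ are bounded, so each contains fewer than $\bb$ of these points.

By Fact \ref{square_fact} and Theorem \ref{transfer_thm}, $\limn s\Cbf(Y_W)\neq0$ for some $s\in\{1,2\}$. Lemma \ref{basic_lem}(1) gives $\limn s\Cbf\ne0$. Let $X$ be $\RR^3$ with the irrationals of $[0,1]$ removed. By Lemma \ref{complement_lem}, additivity fails for the $\sigma$-compact space $\omega\times X$ in degree $2-s$.
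\end{proof}

When $\limn1\Abf=0$, this proof gives $s=2$. By \cite{BM}, that is the case after every finite support iteration of nontrivial Knaster forcings whose length has cofinality greater than $\aleph_1$. For example, adding $\aleph_2$ Cohen reals forces $\Hc^2(\omega^\omega;\ZZ)\neq0$.

\section{A Hechler iteration}\label{hechler_sec}

For Theorem \ref{strength_thm}(b) we use the partition hypotheses of Bannister, Bergfalk, Moore and Todorcevic \cite{BBMT}. Let $\Omega$ be the set of strictly increasing elements of $\omega^\omega$. Write $x\le^ky$ if $x(j)\le y(j)$ for all $j\ge k$. An \emph{$n$-flag} is a sequence $\sigma_0,\dots,\sigma_n$ of tuples in which $\sigma_j$ has length $j+1$ and each tuple is a subsequence of the next.

\begin{defn}
$\mathrm{PH}_n$ asserts that for every $c\colon\Omega^{n+1}\to\omega$ there is an $F\colon\bigcup_{j=1}^{n+1}\Omega^j\to\Omega$ such that
\begin{itemize}
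\item $x\le^*F(x)$ for all $x\in\Omega$;
\item $F(\sigma)\le^*F(\tau)$ whenever $\sigma$ is a subsequence of $\tau$;
\item $c(F(\sigma_0),\dots,F(\sigma_n))$ is the same for all $n$-flags.
\end{itemize}
\end{defn}

\begin{fact}[{\cite[\S6]{BBMT}}]\label{PH_fact}
A finite support iteration of Hechler forcing of weakly compact length forces $\mathrm{PH}_n$ for all $n$.
\end{fact}

The next lemma is the subdivision argument of \cite[\S\S7--8]{BBMT}. We include a proof in the form we need.

\begin{lem}\label{PH_lem}
Let $n>0$ and assume $\mathrm{PH}_n$. Then every family $\langle\Bbf_i\mid i<\omega\rangle$ of systems indexed by $(\omega^\omega,\le)$ is additive in degree $n$.
\end{lem}

\begin{proof}
Let $z$ be an $n$-cocycle of $\bigoplus_i\Bbf_i$, which is indexed by $\Lambda=(\omega^\omega)^\omega$. Define $e_k\colon\Omega\to\Lambda$ by $e_k(x)_i(j)=x(i+j)$ for $i\ge k$, and $e_k(x)_i=0$ for $i<k$. Then $x\le^ky$ implies $e_k(x)\le e_k(y)$.

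Color each $\le^*$-increasing tuple $(x_0,\dots,x_n)$ by a pair $(k,l)$. Here $k$ is least such that the tuple is $\le^k$-increasing, and $l$ is least such that $z(e_k(x_0),\dots,e_k(x_n))$ lies in the first $l$ summands. Color the other tuples arbitrarily. Let $F$ be given by $\mathrm{PH}_n$, with constant color $(k,l)$. A tuple and any of its proper subsequences occur in a common flag. So $F(\sigma)\le^kF(\tau)$ whenever $\sigma$ is a subsequence of $\tau$.

The set $\{F(x)\mid x\in\Omega\}$ is $\le^*$-cofinal. By diagonalization it is $\le^m$-cofinal for some $m\ge k,l$. Let $\Lambda_m$ consist of the $a\in\Lambda$ with $a_i=0$ for $i<m$. For $a\in\Lambda_m$ we can choose $u(a)\in\Omega$ with $a\le e_k(F(u(a)))$. For $j\le n$ and $a^0,\dots,a^j\in\Lambda_m$, put
\[F'(a^0,\dots,a^j)=e_k\bigl(F(u(a^0),\dots,u(a^j))\bigr).\]
Then $a\le F'(a)$, and $F'$ is monotone with respect to subsequences. The projection $z'$ of $z$ to $\bigoplus_{i\ge m}\Bbf_i$ vanishes on the $F'$-image of every $n$-flag.

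We must show that $z'$ is a coboundary. Its system is pulled back along the projection $\Lambda\to\Lambda_m$, so it suffices to do this on $\Lambda_m$.

Work in the chain complex generated by the weakly increasing tuples from $\Lambda$. For $\sigma=(a^0\le\dots\le a^j)$ from $\Lambda_m$ with $j\le n$, let $I(\sigma)$ be the interval $[a^0,F'(\sigma)]$ of $\Lambda$. It contains the entries of $\sigma$ and the intervals of all faces of $\sigma$. It has a maximum, so its augmented chain complex is acyclic. Define a chain map in degrees at most $n$ by
\[\sd(a)=(F'(a)),\qquad\sd(\sigma)=(-1)^j\sd(\partial\sigma)^\frown F'(\sigma).\]
Then $\sd(\sigma)$ is a chain in $I(\sigma)$, and is a signed sum of $F'$-images of $j$-flags. By acyclicity we can recursively choose $(j+1)$-chains $h(\sigma)$ in $I(\sigma)$ with
\[\partial h(\sigma)=\sigma-\sd(\sigma)-h(\partial\sigma).\]
For $\tau$ of length $n$, let $w(\tau)$ be the value of $z'$ on $h(\tau)$, with each term projected to the first entry of $\tau$. For $\sigma$ of length $n+1$, evaluate $z'$ on the last display and project to $a^0$. This gives $z'(\sigma)=dw(\sigma)$.
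\end{proof}

\begin{proof}[Proof of Theorem \ref{strength_thm}(b)]
By Fact \ref{PH_fact} and Lemma \ref{PH_lem}, in the extension the family of $\omega$ copies of $\Cbf[G]$ is additive in all positive degrees. By Lemma \ref{basic_lem}(2), $\limn n\Cbf[G]=0$ for all $n>0$.
\end{proof}

\section{The bounding number}\label{bounding_sec}

It remains to prove Theorem \ref{b_thm}. The inductive step below follows the method of \cite{Mitchell} and \cite{CLH}. It uses Goblot's theorem \cite{Goblot} that $\limn s$ vanishes for $s\ge k+2$ over index sets of cofinality at most $\aleph_k$. Write $\ZZ^{(\omega_n)}$ for the free abelian group of rank $\aleph_n$.

\begin{lem}\label{chain_lem}
Let $\langle Q_\alpha\mid\alpha<\omega_n\rangle$ be an increasing sequence of subsets of $\omega^\omega$ such that $Q_0$ and all $Q_{\alpha+1}\setminus Q_\alpha$ are dense. Then $\limn{n+1}_\alpha C(Q_\alpha,\ZZ^{(\omega_n)})\neq0$.
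\end{lem}

\begin{proof}
For $n=0$ it suffices to use coefficients in $\ZZ$. Choose $y_i\in Q_{i+1}\setminus Q_i$ converging to some $y\in Q_0$. For $x\neq y_i$, let $f_i(x)$ be the length of the longest common initial segment of $x$ and $y_i$. If $\limn1$ vanished, there would be $g_i\in C(Q_i,\ZZ)$ with $g_i-g_{i+1}=f_i$ on $Q_i$. Then on $Q_0$,
\[g_0=f_0+\dots+f_i+g_{i+1}.\]
Near $y_i$, the term $f_i$ is unbounded and the other terms on the right are constant. So $g_0$ is unbounded near every $y_i$. This contradicts its continuity at $y$.

Now let $n>0$. We use cochains on strictly increasing tuples, which compute the same limits. Write $\ZZ^{(\omega_n)}=\bigoplus_{\delta<\omega_n}G_\delta$ with $G_\delta\cong\ZZ^{(\omega_{n-1})}$, and put $G_{<\delta}=\bigoplus_{\gamma<\delta}G_\gamma$. If $\operatorname{cof}(\delta)=\omega_{n-1}$, apply the induction hypothesis along a cofinal subset of $\delta$. This gives an $n$-cocycle $u_\delta$ on $\delta$, with coefficients in $G_\delta$, which is not a coboundary. For other $\delta$ let $u_\delta=0$.

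We build an $(n+1)$-cocycle $z$ by recursion, so that $z\rest\delta$ has coefficients in $G_{<\delta}$. Given $z\rest\delta$, Goblot's theorem provides $w_\delta$ with coefficients in $G_{<\delta}$ such that $dw_\delta=z\rest\delta$. Setting
\[z(\vec\alpha,\delta)=(-1)^{n+1}(w_\delta+u_\delta)(\vec\alpha)\]
extends the cocycle to $\delta+1$.

Suppose $z=dv$. Each value of $v$ is a function with countable range. So there is a $\delta$ of cofinality $\omega_{n-1}$ such that $v\rest\delta$ has coefficients in $G_{<\delta}$. On tuples from $\delta$ we have
\[(-1)^{n+1}(w_\delta+u_\delta)=d\bigl(v(\,\cdot\,,\delta)\bigr)+(-1)^{n+1}v\rest\delta.\]
Projecting the coefficients to $G_\delta$ shows that $u_\delta$ is a coboundary, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{b_thm}]
As $\bb$ is regular, it suffices to rule out $\bb=\omega_n$. Suppose $\langle z_\alpha\mid\alpha<\omega_n\rangle$ is an unbounded $<^*$-increasing sequence of positive functions. Put
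\[Q_\alpha=\{x\in\omega^\omega\mid z_\alpha\not\le^*x\}.\]
These are increasing $G_\delta$ sets, and each compact set lies in one of them. The set $Q_0$ contains the eventually zero functions, and $Q_{\alpha+1}\setminus Q_\alpha$ contains the finite modifications of $z_\alpha$. For $G=\ZZ^{(\omega_n)}$, Lemma \ref{exhaust_lem} gives $\limn{n+1}_\alpha C(Q_\alpha,G)=0$. This contradicts Lemma \ref{chain_lem}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADLCM} N.~Bannister. \emph{Additivity of derived limits in the Cohen model}, arXiv:2302.07222.

\bibitem{AYN} N.~Bannister. \emph{All you need is $\mathbf A_\kappa$}, arXiv:2506.14185.

\bibitem{BBM} N.~Bannister, J.~Bergfalk, J.~T.~Moore. \emph{On the additivity of strong homology for locally compact separable metric spaces}, arXiv:2008.13089.

\bibitem{BBMT} N.~Bannister, J.~Bergfalk, J.~T.~Moore, S.~Todorcevic. \emph{A descriptive approach to higher derived limits}, arXiv:2203.00165.

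\bibitem{BM} N.~Bannister, J.~T.~Moore. \emph{Merging $\lim^1\mathbf A\ne0$ with other nonvanishing constructions}, arXiv:2607.03995.

\bibitem{B17} J.~Bergfalk. \emph{Strong homology, derived limits, and set theory}, Fund. Math. 236 (2017); arXiv:1509.09267.

\bibitem{BHLH} J.~Bergfalk, M.~Hru\v s\'ak, C.~Lambie-Hanson. \emph{Simultaneously vanishing higher derived limits without large cardinals}, arXiv:2102.06699.

\bibitem{BLHord} J.~Bergfalk, C.~Lambie-Hanson. \emph{The cohomology of the ordinals I: Basic theory and consistency results}, arXiv:1902.02736.

\bibitem{SVHDL} J.~Bergfalk, C.~Lambie-Hanson. \emph{Simultaneously vanishing higher derived limits}, Forum Math. Pi 9 (2021), e4.

\bibitem{BLHcond} J.~Bergfalk, C.~Lambie-Hanson. \emph{Infinitary combinatorics in condensed mathematics and strong homology}, arXiv:2412.19605.

\bibitem{BK} A.~K.~Bousfield, D.~M.~Kan. \emph{Homotopy limits, completions and localizations}. Lecture Notes in Math. 304, Springer, 1972.

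\bibitem{CLH} M.~Casarosa, C.~Lambie-Hanson. \emph{Simultaneously nonvanishing higher derived limits}, arXiv:2411.15856.

\bibitem{Goblot} R.~Goblot. \emph{Sur les d\'eriv\'es de certaines limites projectives. Applications aux modules}, Bull. Sci. Math. (2) 94 (1970), 251--255.

\bibitem{Godement} R.~Godement. \emph{Topologie alg\'ebrique et th\'eorie des faisceaux}. Hermann, 1958.

\bibitem{Haine} P.~J.~Haine. \emph{Descent for sheaves on compact Hausdorff spaces}, preprint, 2022.

\bibitem{Kechris} A.~S.~Kechris. \emph{Classical descriptive set theory}. Springer, 1995.

\bibitem{Konig} B.~K\"onig. \emph{Local coherence}, Ann. Pure Appl. Logic 124 (2003), 107--139.

\bibitem{Kunen} K.~Kunen. \emph{Set theory. An introduction to independence proofs}. North-Holland, 1980.

\bibitem{SSH} S.~Marde\v si\'c. \emph{Strong shape and homology}. Springer, 2000.

\bibitem{MP} S.~Marde\v si\'c, A.~V.~Prasolov. \emph{Strong homology is not additive}, Trans. Amer. Math. Soc. 307 (1988), 725--744.

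\bibitem{Melikhov} S.~A.~Melikhov. \emph{Lim colim versus colim lim. II: Derived limits over a pospace}, preprint.

\bibitem{MS} E.~Michael, A.~H.~Stone. \emph{Quotients of the space of irrationals}, Pacific J. Math. 28 (1969), 629--633.

\bibitem{Mitchell} B.~Mitchell. \emph{Rings with several objects}, Advances in Math. 8 (1972), 1--161.

\bibitem{Pra} A.~V.~Prasolov. \emph{Non-additivity of strong homology}, Topology Appl. 153 (2005), 493--527.

\bibitem{Scholze} P.~Scholze. \emph{Lectures on condensed mathematics}, arXiv:2605.03658.

\bibitem{To87} S.~Todorcevic. \emph{Partitioning pairs of countable ordinals}, Acta Math. 159 (1987), 261--294.

\bibitem{VV} B.~Veli\v ckovi\'c, A.~Vignati. \emph{Non-vanishing higher derived limits}, Commun. Contemp. Math. (2023).

\end{thebibliography}
\end{document}
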